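\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\OEP}{\mathbf{OE}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\gA}{\mathbb{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Linearization of all partial orders\\ without ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the order extension principle implies, in $\ZF$, neither the
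existence of a free ultrafilter on any set nor the Hahn--Banach theorem. In our
model every partial order has a strictly increasing injection into a
lexicographic power $2^\theta$, every ultrafilter is principal, and every
finitely additive function on $\Pw(\omega)$ with values in $\dR$ or $\dR/\dZ$
which vanishes on the finite sets is zero. In particular the model has no Hamel
basis.

\medskip\noindent
\phantom{1.} Introduction\dotfill\pageref{int}\\
\ref{prel}. Preliminaries\dotfill\pageref{prel}\\
\ref{forc}. The forcing and the model\dotfill\pageref{forc}\\
\ref{rect}. Generic rectangles\dotfill\pageref{rect}\\
\ref{lin}. The construction of a linearization\dotfill\pageref{lin}\\
\ref{add}. Why additive functions vanish\dotfill\pageref{add}\\
\ref{ult}. Ultrafilters and other consequences\dotfill\pageref{ult}\\
\phantom{1.} References\dotfill\pageref{refs}
\end{abstract}

\newpage

\section*{Introduction}
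\label{int}

By Szpilrajn's theorem \cite{sz}, every partial order is contained in a linear
one. Taken as an axiom over $\ZF$, this is the \emph{order extension principle}
$\OEP$.\footnote{\textbf{Notation.} Partial orders are antisymmetric. An
\emph{initial segment} of a partial order is a downward closed subset. For an
ordinal $\theta$, the set $2^\theta$ is ordered lexicographically. An
ultrafilter is \emph{free} if it is not principal. A function $\mu$ from a
Boolean algebra to an abelian group is \emph{finitely additive} if
$\mu(a\vee b)=\mu(a)+\mu(b)$ for disjoint $a,b$. We identify subsets of $\omega$
with elements of $2^\omega$.}
It follows from the Boolean prime ideal theorem $\BPI$. It implies that every
set can be linearly ordered, and by Mathias \cite{ma} it is strictly stronger
than that. See \cite{hr,j1} for these principles.

It is harder to say how much of $\BPI$ is retained by $\OEP$. The two most
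familiar consequences of $\BPI$ are the existence of free ultrafilters and the
Hahn--Banach theorem. Does $\OEP$ imply either of them? As far as we know, both
questions have been open.

\begin{example}
Feferman \cite{fe} built a model without free ultrafilters on $\omega$, and
Blass \cite{bl} one without any free ultrafilters. The basic step is to replace
a tail of a generic set $x\subseteq\omega$ by its complement. This interchanges
the classes of $x$ and $\omega\setminus x$ in $\Pw(\omega)/\Fin$, so it also
excludes a linear order on that quotient.
\end{example}

\begin{example}
Extend the partial order of $\Pw(\omega)/\Fin$ to a linear one, and consider the
sets which lie above their complements. This family is upward closed, contains
no finite set, and contains one set from each complementary pair. If it were
closed under intersections, it would be a free ultrafilter. Larson and Zapletal
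\cite{lz} showed that one can generically add a linear order on
$\Pw(\omega)/\Fin$, and on certain other definable quotients, without adding a
free ultrafilter on $\omega$. But a generic order creates new partial orders,
and $\OEP$ asks for these to be extended too.
\end{example}

The closest earlier result on the full principle is the following.

\begin{theorem}[Felgner and Truss \cite{ft}]
There is a permutation model of set theory with atoms in which $\OEP$ holds and
$\BPI$ fails.
\end{theorem}

\begin{example}
In a permutation model $\Pw(\omega)$ is well-orderable, so there are free
ultrafilters on $\omega$, Banach limits and Hamel bases. In Cohen's first model
$\Pw(\omega)$ is not well-orderable and $\OEP$ holds, but so does $\BPI$, by
Halpern and L\'evy \cite{hl}.
\end{example}

Our main result answers both questions in the negative.

\begin{theorem}
\label{main}
If $\ZF$ is consistent, then so is $\ZF$ together with the following three
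statements.
\begin{itemize}
\item[\rm(I)] For every partial order $P$ there are an ordinal $\theta$ and a
strictly increasing injection $h:P\to 2^\theta$.
\item[\rm(II)] Every finitely additive $\mu:\Pw(\omega)\to\dR/\dZ$ which
vanishes on the finite sets is zero.
\item[\rm(III)] Every ultrafilter, on any set, is principal.
\end{itemize}
\end{theorem}

Statement (I) implies $\OEP$. Applied to antichains it gives the Kinna--Wagner
principle, that every set injects into the power set of an ordinal.

\subsection*{Applications to measures and additive functions}

\begin{corollary}
\label{cor}
If $\ZF$ is consistent, then none of the following is provable from $\ZF$,
$\OEP$ and the Kinna--Wagner principle:
\begin{itemize}
\item[\rm(a)] there is a finitely additive probability measure on $\Pw(\omega)$
which vanishes on the finite sets;
\item[\rm(b)] the Hahn--Banach theorem;
\item[\rm(c)] there is a non-linear additive function $\dR\to\dR$;
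\item[\rm(d)] $\dR$ has a basis over $\mathbb Q$;
\item[\rm(e)] for a given prime $p$, every finitely solvable system of linear
equations over $\mathbb F_p$ is solvable.
\end{itemize}
\end{corollary}

Statement (e) is one of the compactness principles studied in \cite{ktv}. We do
not obtain dependent choice; see Remark~\ref{dc}.

\subsection*{Organization of the proofs}

We follow the method of Kanovei's linearization theorems for Borel and analytic
orders \cite{k1,k2}, which builds on Harrington, Marker and Shelah \cite{hms}.
It has two parts. Definable monotone maps are concatenated lexicographically
until what is left has no definable initial segments. Then, in what is left,
comparabilities between independent generic points are shown to close up into a
cycle. For Borel orders something can survive this, namely a copy of Kanovei's
order $\le_0$. We design a model in which only single points survive.

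The model $N$ consists of the sets hereditarily definable from ordinals, a
generic Boolean algebra $\bA$, and finitely many elements of $\bA$. Statement
(I) rests on the next theorem.

\begin{theorem}
\label{tech}
Every partial order $Q\in N$ with at least two elements has a non-empty proper
initial segment which is definable from $Q$, $\bA$ and ordinals.
\end{theorem}

The choice of an atomless Boolean algebra with a generic linear extension of its
order comes from \cite{ft}. We represent this algebra generically in
$\Pw(\omega)/\Fin$. The continuity lemma and least supports are modelled on
\cite{hl}.

Sections \ref{prel} and \ref{forc} set up the model. Section~\ref{rect} proves
the main lemma, and Section~\ref{lin} derives Theorem~\ref{tech} and (I) from
it. Statements (II) and (III) are proved in Sections \ref{add} and~\ref{ult}.

\section{Preliminaries}
\label{prel}

Boolean algebras, or simply \emph{algebras}, have $0\ne1$. We write $\ang{\dots}$
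for the generated subalgebra. Homomorphisms from a finite algebra to $2$
correspond to its atoms, and they extend to any finite superalgebra.

\subsection{Independent subalgebras}

Let $B_0,B_1$ be finite subalgebras of an algebra, with a common subalgebra $C$.
They are \emph{independent over $C$} if, whenever $e\in B_0$, $f\in B_1$ and
$e\le f$, there is $c\in C$ with $e\le c\le f$. Taking complements shows that
this is symmetric. It implies $B_0\cap B_1=C$.

Equivalently, an atom of $B_0$ meets an atom of $B_1$ whenever they lie under
the same atom of $C$. Then $\ang{B_0,B_1}$ is the \emph{free amalgam}
$B_0\otimes_C B_1$, whose atoms are these pairs of atoms. Two homomorphisms
$B_0\to2$ and $B_1\to2$ which agree on $C$ have a common extension to it.

\subsection{Labellings and patterns}

A \emph{labelling} of an algebra $B$ assigns to each $e\in B$ a pair
$(x(e),r(e))\in2^\omega\times\dR$ so that
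\begin{itemize}
\item $e<f$ implies $r(e)<r(f)$;
\item on each finite subalgebra, $e\mapsto x(e)(i)$ is a homomorphism to $2$ for
all but finitely many $i$.
\end{itemize}

A \emph{pattern} $\pi$ on a finite algebra $B$ consists of a number $n$, its
\emph{height}, strings $s_e\in2^n$, and pairwise disjoint non-empty open
intervals $I_e$ with rational endpoints ($e\in B$). We require that $I_e$ lie to
the left of $I_f$ whenever $e<f$. A labelling \emph{fits} $\pi$ if
$s_e\subset x(e)$ and $r(e)\in I_e$ for all $e\in B$, and $e\mapsto x(e)(i)$ is
a homomorphism on $B$ for every $i\ge n$. The restriction $\pi\res C$ to a
subalgebra has the obvious meaning.

A pattern $\pi'$ of height $n'\ge n$ on an algebra $B'\supseteq B$
\emph{refines} $\pi$ if $s_e\subseteq s'_e$ and $I'_e\subseteq I_e$ for
$e\in B$, and $e\mapsto s'_e(i)$ is a homomorphism on $B$ for $n\le i<n'$. Every
labelling which fits $\pi'$ then fits $\pi$.

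\begin{remark}
\label{pert}
Suppose that a labelling of a finite algebra $B$ fits patterns
$\pi_1,\dots,\pi_k$ on subalgebras of $B$. If $r$ is injective, then the
labelling fits a pattern on $B$ which refines all the $\pi_i$: take a large
height and short intervals. All requirements on $r$ are open. So if $r$ is
injective only on a subalgebra $C$, we can first make it injective on $B$ by a
small change outside $C$.
\end{remark}

\begin{lemma}
\label{fit}
Let $\pi$ be a pattern on $B$.
\begin{itemize}
\item[\rm(a)] A labelling of a subalgebra $C$ which fits $\pi\res C$ extends to
a labelling of $B$ which fits $\pi$.
\item[\rm(b)] Let $B=B_0\otimes_CB_1$. Labellings of $B_0$ and $B_1$ which agree
on $C$ and fit $\pi\res B_0$ and $\pi\res B_1$ have a common extension which
fits $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
For each new element $e$ choose any $r(e)\in I_e$, and let $x(e)$ begin with
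$s_e$. At each coordinate $i\ge n$ extend the given homomorphism, or pair of
homomorphisms, to $B$.
\end{proof}

\subsection{Amalgamation}

\begin{lemma}
\label{amal}
Consider a finite algebra $B$ and one of these families of subalgebras:
\begin{itemize}
\item[\rm(a)] a single subalgebra;
\item[\rm(b)] $B_0$ and $B_1$, where $B=B_0\otimes_CB_1$;
\item[\rm(c)] the three algebras $D_k\otimes_CD_l$ $(k<l\le2)$, where
$B=D_0\otimes_CD_1\otimes_CD_2$.
\end{itemize}
Labellings of the members of the family which agree on their intersections have
a common extension to $B$.
\end{lemma}

\begin{proof}
Any two members of the family are independent over their intersection. So if
$e<f$ lie in different members, there is $c$ in both with $e\le c\le f$, and
$r(e)<r(f)$ follows. Thus $r$ is strictly increasing on the union of the family.
It extends, one element at a time, to a strictly increasing function on $B$.

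For large $i$ the $i$-th coordinates give homomorphisms on the members of the
family which agree on intersections. In each case they determine an atom of $B$,
or in case (a) allow us to choose one, and so they extend to $B$. The remaining
finitely many coordinates of the new elements are chosen arbitrarily.
\end{proof}

\section{The forcing and the model}
\label{forc}

The ground model is $\rL$. Let $\gA\in\rL$ be the countable atomless Boolean
algebra. Recall that an embedding of a finite algebra into $\gA$ extends to any
finite superalgebra, and that an isomorphism between finite subalgebras extends
to an automorphism of $\gA$.

Let $\dP$ be the set of patterns on finite subalgebras of $\gA$, ordered by
refinement. The algebra of a condition $p$ is denoted by $B_p$. By
Remark~\ref{pert}, two conditions are compatible if some labelling fits both.

Fix a filter $G\subseteq\dP$ generic over $\rL$. By Lemma~\ref{amal}(a) and
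Remark~\ref{pert}, any condition can be refined to one with a larger algebra, a
larger height, and arbitrarily short intervals whose closures lie in the old
ones. So $G$ determines a labelling of $\gA$, with $r$ injective, which fits
every condition in $G$. Conversely, a condition which it fits is compatible with
all members of $G$, and hence belongs to $G$.

Let $\bA$ be the isomorphic copy of $\gA$ obtained by replacing each element by
its label. Thus an element $a\in\bA$ is a pair $(x(a),r(a))$. An embedding
$j:B\to\bA$ induces a labelling of $B$, and we say that $j$ \emph{fits} a
pattern if this labelling does.

\subsection{Definable sets}

All definitions are evaluated in $\rL[G]$. Let $C$ be a finite subalgebra of
$\bA$. A set is \emph{$C$-definable} if it is definable from $\bA$, ordinals,
and elements of $C$. The isomorphism between $\gA$ and $\bA$ is not allowed as a
parameter. The elements of $C$ are canonically listed in the order of $r$. So,
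as usual for ordinal definability, the class of $C$-definable sets and a
well-ordering of it are uniformly definable from $\bA$ and $C$.

Let $N$ be the class of all $u$ such that every set in the transitive closure of
$\{u\}$ is $C$-definable for some $C$. It is a transitive model of $\ZF$
\cite[Chapter 13]{j2}. A subset of $N$ which is $C$-definable for some $C$
belongs to $N$.

Let $B\supseteq C$ be a finite algebra. A \emph{$C$-copy} of $B$ is an embedding
$B\to\bA$ which is the identity on $C$. When $B$ serves as the domain of
$C$-copies, we regard it as an abstract extension of $C$, coded by an integer. A
\emph{cell} over $C$ is a non-empty set which consists of all $C$-copies of some
$B$ that fit a given pattern on $B$. Cells over $C$ are $C$-definable.

Two $C$-copies $j$ of $B$ and $j'$ of $B'$ are \emph{independent} if their
images are independent over $C$. They then combine into a $C$-copy $j\otimes j'$
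of $B\otimes_CB'$.

\subsection{Three basic lemmas}

\begin{lemma}[Extension]
\label{ext}
Let $C\subseteq B$ be finite algebras and $j_0:C\to\bA$ an embedding. Suppose
that the labelling induced by $j_0$ extends to a labelling of $B$ which fits
patterns $\pi_1,\dots,\pi_k$ on subalgebras of $B$. Then $j_0$ extends to an
embedding $B\to\bA$ which fits $\pi_1,\dots,\pi_k$.
\end{lemma}

\begin{proof}
By Remark~\ref{pert} we may assume that there is one pattern $\pi$, on all of
$B$, and that $j_0$ fits $\pi\res C$. Identify $C$ with the subalgebra of $\gA$
which corresponds to the image of $j_0$. Then $\pi\res C\in G$.

Let $p$ refine $\pi\res C$. Embed $B_p\otimes_CB$ into $\gA$ over $B_p$, and let
$q$ be the resulting copy of $\pi$. Take a labelling of $B_p$ which fits $p$. By
Lemma~\ref{fit}(a) its restriction to $C$ extends to a labelling which fits $q$.
By Lemma~\ref{amal}(b), $p$ and $q$ are compatible. By density, $G$ contains a
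copy of $\pi$ over $C$.
\end{proof}

\begin{lemma}[Continuity]
\label{cont}
Let $W$ be a $C$-definable set of $C$-copies of $B$, and let $j\in W$. Then some
cell contains $j$ and is included in $W$.
\end{lemma}

\begin{proof}
The parameters from $C$ can be read off any $C$-copy. So there is a formula
$\varphi$, with only $\bA$ and ordinals as parameters, such that a $C$-copy $j'$
is in $W$ exactly when $\varphi(j')$ holds.

Identify $B$ with the subalgebra of $\gA$ which corresponds to the image of $j$.
For an embedding $g:B\to\gA$, let $\dot g$ be the canonical name of the
corresponding embedding into $\bA$. Automorphisms of $\gA$ act on $\dP$, permute
these names, and fix the canonical name of $\bA$.

Choose $p\in G$ with $B\subseteq B_p$ which forces $\varphi(\dot\iota)$, where
$\iota$ is the inclusion of $B$. We claim that $\pi=p\res B$ forces it too.
Otherwise some $q$ refining $\pi$ forces the negation. Choose an automorphism
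$g$ which fixes $B$ pointwise and makes $g[B_p]$ independent from $B_q$ over
$B$. As in the previous proof, Lemmas \ref{fit}(a) and \ref{amal}(b) show that
$gp$ and $q$ are compatible. But $gp$ forces $\varphi(\dot\iota)$.

Now let $j'$ be a $C$-copy which fits $\pi$. The corresponding embedding
$B\to\gA$ extends to an automorphism $g$. The condition $g\pi$ belongs to $G$,
and it forces the statement $\varphi(j')$.
\end{proof}

\begin{lemma}[Independent copies]
\label{ind}
Let $C\subseteq D$ be finite subalgebras of $\bA$, and let $W$ be a non-empty
$C$-definable set of $C$-copies of $B$. Then the image of some $j\in W$ is
independent from $D$ over $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cont} we may assume that $W$ is a cell, with pattern $\pi$. By
Lemma~\ref{amal}(b), the labelling of $D$ and the labelling of $B$ induced by a
member of $W$ extend to $D\otimes_CB$. Apply Lemma~\ref{ext} to the inclusion of
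$D$ in $\bA$ and the pattern $\pi$.
\end{proof}

\begin{corollary}
\label{const}
Let $\tau_0,\tau_1$ be $C$-definable functions on cells $W_0,W_1$ over $C$.
Suppose that $\tau_0(j)=\tau_1(j')$ for all independent $j\in W_0$, $j'\in W_1$.
Then $\tau_0$ is constant on $W_0$, and its value is $C$-definable.
\end{corollary}

\begin{proof}
By Lemma~\ref{ind}, for any two members of $W_0$ there is a member of $W_1$
independent from each of them.
\end{proof}

\section{Generic rectangles}
\label{rect}

Let $W_0,W_1$ be cells over $C$, consisting of $C$-copies of $B_0$ and of $B_1$.
Call them \emph{separated} if there are pairwise disjoint intervals $J_{i,e}$
($i=0,1$ and $e\in B_i\setminus C$) such that $r(j(e))\in J_{i,e}$ for all
$j\in W_i$. Cells included in separated cells are separated.

\begin{lemma}
\label{key}
Let $W_0,W_1$ be separated cells over $C$, let $\tau_0,\tau_1$ be $C$-definable
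functions on them, and let $\preceq$ be a $C$-definable transitive relation.
Suppose that for $i=0,1$ and every $j\in W_i$ there is $j'\in W_{1-i}$ with
$\tau_i(j)\preceq\tau_{1-i}(j')$.

Then for every $j_0\in W_0$ there are cells $W_0'\subseteq W_0$ and
$W_1'\subseteq W_1$ over $C$, with $j_0\in W'_0$, such that
\[
\tau_0(j)\preceq\tau_1(j')\qquad\text{for all independent }j\in W_0',\ j'\in W_1'.
\]
\end{lemma}

\begin{proof}
In $W_k$, $B_k$ and $\tau_k$ the index is read modulo $2$.

\medskip\noindent
\textbf{\emph{Step 1. A free chain.}}
Starting from $j_0$, we choose $j_k\in W_k$, with images $C_k$, so that
$\tau_k(j_k)\preceq\tau_{k+1}(j_{k+1})$ and
\begin{equation}
\ang{C_k,C_{k+1}}\ \text{ is independent from }\ \ang{C_0,\dots,C_k}\
\text{ over }\ C_k. \tag{$*$}
\end{equation}
Given $j_k$, take any $j'\in W_{k+1}$ with $\tau_k(j_k)\preceq\tau_{k+1}(j')$.
Let $B'$ be generated by $C_k$ and the image of $j'$. Consider the $C_k$-copies
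$g$ of $B'$ such that $g\circ j'\in W_{k+1}$ and
$\tau_k(j_k)\preceq\tau_{k+1}(g\circ j')$. They form a non-empty $C_k$-definable
set. By Lemma~\ref{ind} one of them has its image independent from
$\ang{C_0,\dots,C_k}$ over $C_k$. Put $j_{k+1}=g\circ j'$.

\medskip\noindent
\textbf{\emph{Step 2. Distant terms are independent.}}
Let $t=|B_0|+|B_1|$. We claim that $j_k$ and $j_l$ are independent whenever
$l\ge k+t$.

Suppose that $e\in C_k$, $f\in C_l$ and $e\le f$. Using $(*)$ repeatedly, from
$l$ downwards, we find
\[
e=e_k\le e_{k+1}\le\dots\le e_l=f,\qquad e_m\in C_m .
\]
Assume that no $e_m$ belongs to $C$. Then each $r(e_m)$ lies in one of the
separating intervals, of which there are fewer than $t$. Consecutive terms lie
in different intervals, because they come from different cells. The sequence
$r(e_m)$ is non-decreasing and the intervals are disjoint, so no interval is
visited twice. This is impossible, since there are more than $t$ terms. Hence
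some $e_m\in C$ lies between $e$ and $f$, which proves the claim.

\medskip\noindent
\textbf{\emph{Step 3. Two independent links give a rectangle.}}
Let $D_0,D_1,D_2$ be copies of $B_0,B_t,B_1$ over $C$. By Step 2 we can form the
$C$-copies $j_0\otimes j_t$ of $D_0\otimes_CD_1$ and $j_t\otimes j_{2t+1}$ of
$D_1\otimes_CD_2$. By transitivity,
\[
\tau_0(j_0)\preceq\tau_t(j_t)\preceq\tau_1(j_{2t+1}).
\]
Lemma~\ref{cont} gives patterns $\pi$ and $\rho$, fitted by these two copies
respectively, with the following properties:
\begin{itemize}
\item if a $C$-copy $g_0\otimes g_1$ fits $\pi$, then $g_0\in W_0$,
$g_1\in W_t$ and $\tau_0(g_0)\preceq\tau_t(g_1)$;
\item if a $C$-copy $g_1\otimes g_2$ fits $\rho$, then $g_1\in W_t$,
$g_2\in W_1$ and $\tau_t(g_1)\preceq\tau_1(g_2)$.
\end{itemize}
Let $W_0'$ and $W_1'$ be the cells given by $\pi\res D_0$ and $\rho\res D_2$.
They contain $j_0$ and $j_{2t+1}$. By Lemmas \ref{fit}(a) and \ref{ext}, each
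member of $W_0'$ extends to a $C$-copy which fits $\pi$. So $W_0'\subseteq W_0$,
and likewise $W_1'\subseteq W_1$.

Let $g_0\in W_0'$ and $g_2\in W_1'$ be independent. Label $D_0\otimes_CD_2$ by
means of $g_0\otimes g_2$, and label $D_1$ by means of $j_t$. By
Lemma~\ref{fit}(b), the labellings of $D_0$ and $D_1$ extend to one of
$D_0\otimes_CD_1$ which fits $\pi$. Similarly, those of $D_1$ and $D_2$ extend
to one of $D_1\otimes_CD_2$ which fits $\rho$. By Lemma~\ref{amal}(c), the three
labellings of the pairs extend to $D_0\otimes_CD_1\otimes_CD_2$.

By Lemma~\ref{ext}, $g_0\otimes g_2$ extends to an embedding of this algebra
which fits both $\pi$ and $\rho$. Its restriction $g_1$ to $D_1$ satisfies
$\tau_0(g_0)\preceq\tau_t(g_1)\preceq\tau_1(g_2)$.
\end{proof}

\section{The construction of a linearization}
\label{lin}

Suppose that $u$ is $B$-definable, where $B$ is a finite subalgebra of $\bA$.
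Then $u=\tau(\mathrm{id}_B)$ for a function $\tau$, defined on all embeddings of
$B$ into $\bA$, which is definable from $\bA$ and ordinals. Namely, $\tau(j)$ is
the set obtained by moving the parameters in the definition of $u$ by $j$, or
$\emptyset$ if the definition then fails.

\subsection{Least supports}

\begin{lemma}
\label{sup}
A set which is $B_0$-definable and $B_1$-definable is
$(B_0\cap B_1)$-definable.
\end{lemma}

\begin{proof}
Put $C=B_0\cap B_1$ and $B=\ang{B_0,B_1}$, and write the set as
$u=\tau_0(\mathrm{id}_{B_0})=\tau_1(\mathrm{id}_{B_1})$. By Lemma~\ref{cont},
$\mathrm{id}_B$ fits a pattern $\pi$ such that
$\tau_0(j\res B_0)=\tau_1(j\res B_1)$ for all $C$-copies $j$ which fit $\pi$.

Let $W_i$ be the cell over $C$ given by $\pi\res B_i$. The sets $B_0\setminus C$
and $B_1\setminus C$ are disjoint, so the intervals of $\pi$ separate these
cells. By Lemmas \ref{fit}(a) and \ref{ext}, each member of $W_i$ extends to a
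$C$-copy of $B$ which fits $\pi$. Thus Lemma~\ref{key} applies, with equality as
$\preceq$ and with $j_0=\mathrm{id}_{B_0}$. By Corollary~\ref{const},
$u=\tau_0(j_0)$ is $C$-definable.
\end{proof}

So for each $u\in N$ there is a least finite subalgebra $C$ such that $u$ is
$C$-definable. We denote it by $\supp u$. It is definable from $u$ and $\bA$,
and therefore so are its elements.

\subsection{Initial segments: Theorem \ref{tech}}

Let $\ang{Q,\le}\in N$ be a non-empty partial order, and let $C$ be its support.
Every $C$-definable set is definable from $\ang{Q,\le}$, $\bA$ and ordinals.
Suppose that $Q$ has no non-empty proper $C$-definable initial segment. We show
that $Q$ has only one element.

Write some element of $Q$ as $\tau(\mathrm{id}_B)$, where $B\supseteq C$. By
Lemma~\ref{cont} there is a cell $W$ over $C$ with $\tau[W]\subseteq Q$. For any
cell $W'\subseteq W$, the initial segment generated by $\tau[W']$ is non-empty
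and $C$-definable, so it equals $Q$. Hence Lemma~\ref{key} applies to any two
separated cells included in $W$, with $\tau_0=\tau_1=\tau$ and with $\le$ as
$\preceq$.

Such cells exist. In the pattern of $W$, replace each interval $I_e$ with
$e\in B\setminus C$ by its left half, or each by its right half. By Lemmas
\ref{fit}(a) and \ref{ext}, the two new patterns are fitted by $C$-copies. They
give separated cells $W_0,W_1\subseteq W$.

Lemma~\ref{key} gives cells $W_i'\subseteq W_i$ such that $\tau(j)\le\tau(j')$
for all independent $j\in W_0'$, $j'\in W_1'$. Apply it again, to $W_1'$ and
$W_0'$ in this order. We get cells $W_i''\subseteq W_i'$ on which the opposite
inequality holds as well. So $\tau(j)=\tau(j')$ for all independent
$j\in W_0''$, $j'\in W_1''$.

By Corollary~\ref{const}, $Q$ has a $C$-definable element $v$. The initial
segment $\{u:u\le v\}$ is non-empty, so it is $Q$. The initial segment
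$\{u:u\not\ge v\}$ is proper, so it is empty. Thus $Q=\{v\}$.
\hfill$\square$ (\emph{Theorem \ref{tech}})

\subsection{Concatenation}

For a partial order $Q\in N$ with at least two elements, let $\sigma(Q)$ be its
first non-empty proper initial segment in the canonical well-ordering of the
$(\supp Q)$-definable sets. If $Q$ has one element, put $\sigma(Q)=Q$. The class
function $\sigma$ is definable from $\bA$.

Let $P\in N$ be a partial order, and let $\theta$ be an infinite cardinal of
$\rL[G]$ greater than $|P|$. We define $h:P\to2^\theta$ by recursion on the
coordinate $\xi<\theta$. Given the first $\xi$ coordinates, let
\[
Q_\xi(u)=\{v\in P: h(v)\res\xi=h(u)\res\xi\},
\]
with the order induced from $P$. It is definable from $P$, $u$, $\xi$ and $\bA$,
so it belongs to $N$. Put $h(u)(\xi)=0$ if $u\in\sigma(Q_\xi(u))$, and
$h(u)(\xi)=1$ otherwise.

The sets $Q_\xi(u)$ decrease strictly for as long as they have at least two
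elements. By the choice of $\theta$, the map $h$ is injective. Suppose that
$u<v$, and let $\xi$ be the first coordinate at which $h(u)$ and $h(v)$ differ.
Then $Q_\xi(u)=Q_\xi(v)$, and an initial segment of this set contains exactly
one of $u,v$. It must contain $u$, so $h(u)<h(v)$.

Finally, $h$ is definable from $P$, $\theta$ and $\bA$, and each value $h(u)$ is
definable from these and $u$. So $h\in N$, and (I) holds in $N$.

\section{Why additive functions vanish}
\label{add}

In $N$, let $\mu:\Pw(\omega)\to\dR/\dZ$ be finitely additive and zero on the
finite sets. It suffices to prove that $\mu(\omega)=0$, since the result can
then be transported to any infinite subset of $\omega$.

Let $C=\supp\mu$, and put $m(a)=\mu(x(a))$ for $a\in\bA$. The map $x$ is a
homomorphism modulo finite sets, so $m$ is finitely additive and
$m(1)=\mu(\omega)$. It is therefore enough to show that $m(c)=0$ for each atom
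$c$ of $C$. Fix $c$. Below, $d$ ranges over the elements of $C$ disjoint
from~$c$.

Call $a\in\bA$ \emph{light} if $0<a<c$ and
\[
r(d\vee a)<r(d\vee(c-a))\qquad\text{for all }d .
\]
Let $B_3$ be the algebra obtained from $C$ by splitting $c$ into three atoms
$a_1,a_2,a_3$. Its elements outside $C$ have the form $d\vee e$ with $0<e<c$.
Let $|e|\in\{1,2\}$ be the number of atoms under such an $e$.

\begin{lemma}
\label{three}
The element $c$ is the join of three disjoint light elements.
\end{lemma}

\begin{proof}
Extend $r$ from $C$ to $B_3$ by $r(d\vee e)=r(d)+\delta|e|$. For small
$\delta>0$ this is strictly increasing, and
$r(d\vee a_i)<r(d\vee(c-a_i))$ for all $d$ and $i$. Make $r$ injective by a
small change outside $C$, and extend $x$ as in Lemma~\ref{amal}(a). The
resulting labelling fits a pattern on $B_3$, and by Lemma~\ref{ext} some
$C$-copy of $B_3$ fits it too. The intervals of a pattern are disjoint, so this
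copy has its values of $r$ in the same order. The images of $a_1,a_2,a_3$ are
therefore light.
\end{proof}

\begin{lemma}
\label{zero}
If $a$ is light then $m(a)=0$.
\end{lemma}

\begin{proof}
Let $U\subseteq\dR/\dZ$ be an open arc with rational endpoints which contains
$m(a)$, and let $B=\ang{C,a}$. By Lemma~\ref{cont}, $\mathrm{id}_B$ fits a
pattern $\pi$, of height $n$ say, such that $m(j(a))\in U$ for all $C$-copies
$j$ which fit $\pi$.

Define $\kappa:B_3\to B$ to be the identity on $C$ and, for $0<e<c$,
\[
\kappa(d\vee e)=
\begin{cases}
d\vee a&\text{if } a_3\not\le e,\\
d\vee(c-a)&\text{if } a_3\le e.
\end{cases}
\]
It maps each of the subalgebras $\ang{C,a_1}$, $\ang{C,a_2}$ and
$\ang{C,a_1\vee a_2}$ isomorphically onto $B$, sending the displayed generator
to $a$. Pull $\pi$ back to patterns $\pi_1,\pi_2,\pi_3$ on these subalgebras.

We check that $u\le v$ implies $r(\kappa u)\le r(\kappa v)$. Either
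$\kappa u\le\kappa v$, or else $\kappa u=d\vee a$ and $\kappa v=d'\vee(c-a)$
with $d\le d'$. In the second case, since $a$ is light,
\[
r(d\vee a)<r(d\vee(c-a))\le r(d'\vee(c-a)).
\]
Moreover, if $u<v$ and $r(\kappa u)=r(\kappa v)$, then $\kappa u=\kappa v$. In
that case $u=d\vee e$ and $v=d\vee e'$ with $0<e<e'<c$.

Now extend the labelling of $C$ to $B_3$. For $u=d\vee e$ outside $C$ put
\[
r(u)=r(\kappa u)+\delta|e|,\qquad x(u)\res n=x(\kappa u)\res n .
\]
At each coordinate $i\ge n$, extend the homomorphism on $C$ to $B_3$ in any way.
For small $\delta>0$ this is a labelling, by the previous paragraph, and it fits
$\pi_1,\pi_2,\pi_3$.

Lemma~\ref{ext} gives disjoint $b_1,b_2\in\bA$ such that $m(b_1)$, $m(b_2)$ and
$m(b_1\vee b_2)$ all lie in $U$. Hence $U$ meets $U+U$. As $U$ can be
arbitrarily small, $m(a)=2m(a)$, that is, $m(a)=0$.
\end{proof}

By Lemmas \ref{three} and \ref{zero}, $m(c)=0$. So (II) holds in $N$.

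\section{Ultrafilters and other consequences}
\label{ult}

\subsection{Ultrafilters on arbitrary sets}

The reduction to a measurable cardinal used here goes back to Blass \cite{bl}.
For the purposes of Theorem~\ref{main} we may assume that $\rL$ has no
inaccessible cardinals. We argue in $N$.

Suppose that $\mathcal U$ is an ultrafilter, that $X_\xi\in\mathcal U$ for
$\xi<\beta$, and that $\bigcap_{\xi<\beta} X_\xi\notin\mathcal U$. Send each
point outside the intersection to the least $\xi$ for which it is not in
$X_\xi$. The image of $\mathcal U$ under this map is a free ultrafilter on
$\beta$.

Now assume that some set $X$ carries a free ultrafilter $\mathcal U$. By (I) we
may take $X\subseteq2^\theta$. For $\xi<\theta$, let $X_\xi\in\mathcal U$ be the
set on which the $\xi$-th coordinate takes the value chosen by $\mathcal U$. The
intersection of these sets has at most one point. So $\theta$ carries a free
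ultrafilter.

Let $\lambda$ be the least ordinal which carries a free ultrafilter
$\mathcal V$. By the observation above and minimality, $\mathcal V$ is
$\lambda$-complete. Also $\lambda>\omega$, since a free ultrafilter on $\omega$
would give a counterexample to (II) with values $0$ and $1/2$. Thus $\lambda$ is
measurable in $\rL[\mathcal V]$, and hence inaccessible in $\rL$. This
contradiction proves (III).
\hfill$\square$ (\emph{Theorem \ref{main}})

\subsection{Measures, additive functions and equations}

We show that (II) refutes each statement of Corollary~\ref{cor}.

Let $\mu:\Pw(\omega)\to\dR$ be finitely additive and zero on the finite sets. By
(II), $q\mu$ takes only integer values for every rational $q$. So $\mu=0$. This
refutes (a). It also refutes (b), since the Hahn--Banach theorem gives a Banach
limit and hence a measure as in (a).

Let $f:\dR\to\dR$ be additive. Then $g(y)=f(y)-f(1)y$ is additive and vanishes
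on $\mathbb Q$. The function $\mu(S)=g\bigl(\sum_{n\in S}2^{-n-1}\bigr)$ is
finitely additive and zero on the finite sets, so it is zero. Thus $g$ vanishes
on $[0,1]$, and $f$ is linear. This refutes (c), and therefore (d).

For (e), take unknowns $y_S$ for $S\subseteq\omega$ and the equations
\[
y_{S\cup T}=y_S+y_T\quad(S\cap T=\emptyset),\qquad y_{\{n\}}=0,\qquad
y_\omega=1 .
\]
Any finite subsystem is solved by putting $y_S=1$ if $n\in S$ and $y_S=0$
otherwise, for a sufficiently large $n$. A solution of the whole system would
contradict (II), because the additive group of $\mathbb F_p$ embeds in
$\dR/\dZ$.
\hfill$\square$ (\emph{Corollary \ref{cor}})

\begin{remark}
\label{dc}
Dependent choice fails in $N$. Indeed, by Lemma~\ref{ind} an element of $\bA$ is
$C$-definable only if it belongs to $C$. So every $\omega$-sequence of elements
of $\bA$ which lies in $N$ has finite range. We do not know whether
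Theorem~\ref{main} remains true with dependent choice added.
\end{remark}

\end{document}
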